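\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\res{\mathord{\upharpoonright}}
\newcommand\AAA{{\mathcal A}}
\newcommand\BB{{\mathcal B}}
\newcommand\NN{{\mathcal N}}
\newcommand\PP{{\mathcal P}}
\newcommand\SSS{{\mathcal S}}
\newcommand\PPP{{\mathbb P}}
\newcommand\QQQ{{\mathbb Q}}
\newcommand\TTT{{\mathbb T}}
\newcommand\CCC{{\mathbb C}}
\newcommand\ran{\mathrm{ran}}
\newcommand\sg{\mathrm{sg}}
\newcommand\av{\mathrm{av}}
\newcommand\tp[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Perfectly Normal Simplices\footnote{
2020 Mathematics Subject Classification: Primary 46A55, 54E35;
Secondary 03E57, 54A35.
Key Words and Phrases: Choquet simplex, perfectly normal compactum,
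PFA, weakly separated space.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Proper Forcing Axiom implies that every perfectly normal Choquet
simplex is metrizable. Since CH yields a counterexample, MacGibbon's
metrization problem for simplices is independent of ZFC, relative to the
consistency of PFA. The proof analyzes the fibers of maps onto metric
compacta.

This analysis cannot be replaced by a general theorem on finite powers.
We construct in ZFC an uncountable first countable space which is weakly
separated, although all its finite powers are hereditarily separable and
hereditarily Lindel\"of.
\end{abstract}

\section{Introduction}
\label{sec-intro}

All spaces in this paper are Tychonov, and compact convex sets lie in
locally convex spaces. HS and HL abbreviate ``hereditarily separable'' and
``hereditarily Lindel\"of''. A compactum is perfectly normal iff it is HL.

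The double arrow space is a perfectly normal compactum which is not
metrizable. MacGibbon \cite{Mac} asked in 1972 whether such a compactum can
be convex; see also Gruenhage and Moore \cite{GM}. The two classical kinds
of compact convex sets are the symmetric ones and the Choquet simplices.
For symmetric sets, the answer is no under Martin's Maximum, by the theorem
of Todor\v cevi\'c \cite{Tod3} that every non-separable Banach space then has
an uncountable biorthogonal system. For a simplex $K$, that theorem gives an
uncountable discrete set only in $K-K$, and L\'opez-Abad and
Todor\v cevi\'c \cite{LT} obtained non-metrizable perfectly normal simplices
by forcing. We shall prove:

\begin{theorem}
\label{thm-main}
$\mathrm{PFA}$ implies that every perfectly normal Choquet simplex is
metrizable. More generally, it implies that every perfectly normal
neighborly compact convex set is metrizable.
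\end{theorem}

Here, $K$ is \emph{neighborly} iff the convex hull of each finite set of
extreme points is a face. We do not settle the problem for arbitrary compact
convex sets.

As in Kunen's study of dissipated compacta \cite{Kun1}, we examine a space
through the fibers of its maps onto metric compacta. Section
\ref{sec-fib} shows that in a counterexample to Theorem \ref{thm-main},
extreme points in different fibers can be approximated independently of each
other. Sections \ref{sec-link} and \ref{sec-split} use this to show that the
maps are far from tight, in the sense of \cite{Kun1}: at each level, one
function splits uncountably many fibers. Section \ref{sec-metr} then makes
two attempts to force an uncountable discrete set. The failure of the first
attempt is used to prove that the second forcing is proper. Section
\ref{sec-ch} gives a short counterexample under CH.

A space is \emph{weakly separated} iff there are neighborhoods $U_x$ of its
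points such that $x\notin U_y$ or $y\notin U_x$ whenever $x\ne y$. No
uncountable subspace of such a space has a countable network. Under PFA, an
uncountable weakly separated \emph{cometrizable} space has an uncountable
discrete set in its square (Gruenhage \cite{Gru}, Todor\v cevi\'c
\cite{Tod2}). It is natural to try to prove Theorem \ref{thm-main} by
extending this to all first countable spaces, allowing higher powers.
Section \ref{sec-pow} shows that the extension is false:

\begin{theorem}
\label{thm-zfc}
In $\mathrm{ZFC}$, there is a first countable weakly separated space $X$ of
size $\aleph_1$ such that $X^n$ is HS and HL for all $n<\omega$.
\end{theorem}

Under CH, Michael \cite{Mic} found an uncountable subspace of the Sorgenfrey
line with HL powers, but PFA excludes such subspaces. Ciesielski \cite{Cie}
obtained, in a model of MA, a space with HS and HL powers and no countable
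network, but all its subspaces of size $\aleph_1$ have countable networks.

We use the following standard consequences of PFA (see \cite{Tod2}). The
first is $\mathrm{MA}(\aleph_1)$, which implies that ccc posets have
precaliber $\aleph_1$, and that HL compacta are HS (Juh\'asz \cite{Juh}). The
second is OCA: an open graph on a separable metric space is either countably
chromatic or has an uncountable complete subgraph.

\section{Fibers}
\label{sec-fib}

For convexity theory, see \cite{Alf}. A continuous affine function attains
its maximum over a closed face of $K$ at an extreme point of $K$. The sets
$\{f>0\}$, for $f$ continuous and affine, include a local base at each
extreme point. Every simplex is neighborly. To see this, say
$\frac12(a+b)=\sum_i\lambda_ix_i$, with the $x_i$ extreme. By uniqueness of
maximal measures, those representing $a$ and $b$ have average
$\sum_i\lambda_i\delta_{x_i}$, so both are supported on the $x_i$.

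Throughout, $\theta$ is a suitably large regular cardinal. Every compact
convex set embeds affinely into a cube.

\begin{lemma}
\label{lemma-sat}
Let $K\subseteq[0,1]^\kappa$ be compact, convex, and HL, and let
$K\in M\prec H(\theta)$. For $x,y\in K$, write $x\sim y$ iff $x,y$ agree on
$M\cap\kappa$. Then:
\begin{itemize}
\item[1.] Every open or closed subset of $K$ lying in $M$ is a union of
$\sim$ classes.
\item[2.] If $x\sim\frac12(a+b)$, then $x=\frac12(a'+b')$ for some
$a'\sim a$ and $b'\sim b$.
\item[3.] The class of an extreme point is a closed face.
\item[4.] If $K$ is neighborly, then so is its projection to
$[0,1]^{M\cap\kappa}$.
\end{itemize}
\end{lemma}
\begin{proof}
For (1), an open set is Lindel\"of, so it depends on a countable set of
coordinates, which may be chosen in $M$.

For (2), let $P,Q\in M$ be closed, with $a\in P$ and $b\in Q$. Then
$x\in\frac12(P+Q)$ by (1). The classes of $a$ and $b$ are the intersections
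of all such $P$ and $Q$, so (2) follows by compactness. (3) is immediate
from (2).

For (4), let $\pi$ be the projection. Given extreme points $p_i$ of $\pi(K)$,
choose extreme points $x_i$ of $K$ with $\pi(x_i)=p_i$. If
$\frac12(\pi(a)+\pi(b))=\sum_i\lambda_ip_i$, apply (2) to
$x=\sum_i\lambda_ix_i$. Then $a',b'$ are in the convex hull of the $x_i$, so
$\pi(a),\pi(b)$ are in that of the $p_i$.
\end{proof}

Suppose that $K$ is a counterexample to Theorem \ref{thm-main}. Let $M$ be
the union of an $\in$--chain $\langle M_\xi:\xi<\omega_1\rangle$ of countable
elementary submodels containing $K$. Some coordinate in $M_{\xi+1}$ separates
two points of $K$ which agree on $M_\xi\cap\kappa$. So the projection of $K$
to $[0,1]^{M\cap\kappa}$ is not metrizable, and it is another counterexample.
Thus, through Section \ref{sec-metr}, we assume the following, aiming for a
contradiction:

\begin{quote}
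PFA holds, and $K\subseteq[0,1]^{\omega_1}$ is compact, convex, neighborly,
HL, and not metrizable.
\end{quote}

Then $K$ is also HS and first countable. Let $E$ be its set of extreme
points.

\begin{definition}
For $x\in K$ and $\xi<\omega_1$:
\begin{itemize}
\item $[x]_\xi=\{y\in K:y\res\xi=x\res\xi\}$ is the $\xi$--\emph{fiber}
of $x$.
\item A $\xi$--\emph{box} is a subset of $K$ obtained by restricting finitely
many coordinates below $\xi$ to rational open intervals.
\item An open set $V$ \emph{reaches $x$ at $\xi$} iff
$V\cap E\cap[x]_\xi\ne\emptyset$.
\end{itemize}
A \emph{model} is a countable $M\prec H(\theta)$ with $K\in M$. We let
$\delta_M=M\cap\omega_1$, and $C$ is the set of all the $\delta_M$.
\end{definition}

By compactness, if $V$ is open and $[x]_\xi\subseteq V$, then
$x\in B\subseteq V$ for some $\xi$--box $B$. Every $\delta_M$--box is in
$M$. If $V$ reaches $x$ at $\xi$, then it does so at all smaller ordinals.

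The next lemma is our only further use of neighborliness.

\begin{lemma}
\label{lemma-joint}
Let $M$ be a model and $\delta=\delta_M$. Suppose that $\AAA\in M$,
$\AAA\subseteq\omega_1\times K^n$, and $(\gamma,\vec x)\in\AAA$, where
$\gamma\ge\delta$ and the $x_i\res\delta$, for $i<n$, are distinct. Suppose
that each $W_i$ is open and reaches $x_i$ at $\delta$. Then there is a
$(\gamma',\vec x')\in\AAA\cap M$ with $[x'_i]_{\gamma'}\subseteq W_i$ for
all $i$.
\end{lemma}
\begin{proof}
Fix $y_i\in W_i\cap E\cap[x_i]_\delta$, and let
$\av(\vec z)=\frac1n\sum_iz_i$. Suppose that each $z_i\in[y_i]_\delta$ and
$\av(\vec z)=\av(\vec y)$. By neighborliness, each $z_i$ is a convex
combination of the $y_j$. Since $[y_i]_\delta$ is a face containing no other
$y_j$, we have $z_i=y_i$. So, by compactness, there are $\delta$--boxes
$B_i\ni x_i$ and an open $O\ni\av(\vec y)$ such that
\[
\vec z\in\textstyle\prod_iB_i\ \ \&\ \ \av(\vec z)\in O
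\quad\longrightarrow\quad\vec z\in\prod_iW_i\ . \tag{$*$}
\]
For $\xi<\omega_1$, let $H_\xi$ be the closure of
\[
\{\av(\vec x'):(\gamma',\vec x')\in\AAA\ \ \&\ \ \gamma'\ge\xi\ \ \&\ \
\vec x'\in\textstyle\prod_iB_i\}\ .
\]
This sequence is decreasing and lies in $M$. Since $K$ is HL, it has a
constant value $H\in M$ from some ordinal below $\delta$ on. Then
$\av(\vec x)\in H$, so $\av(\vec y)\in H$ by Lemma \ref{lemma-sat}(1).

Since $H$ is separable, there is a $z\in H\cap O\cap M$. Then
$[z]_\delta=\{z\}$, so there is a $\delta$--box $O'$ with
$z\in O'\subseteq O$. Fix $\xi<\delta$ such that $O'$ and the $B_i$ are
$\xi$--boxes. Since $z\in H_\xi$, there is a $(\gamma',\vec x')\in\AAA$ with
$\gamma'\ge\xi$, $\vec x'\in\prod_iB_i$, and $\av(\vec x')\in O'$, and we may
choose it in $M$. Now $(*)$ applies to every
$\vec z\in\prod_i[x'_i]_{\gamma'}$.
\end{proof}

\section{Linked Families}
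\label{sec-link}

The following lemma excludes the behavior of the double arrow space. Its two
applications of OCA follow the pattern of the arguments for cometrizable
spaces in \cite{Gru,Tod2}.

\begin{lemma}
\label{lemma-link}
Fix $\delta\in C$, and let $\PP$ be the set of all $(x,V)$ such that $V$ is
open and reaches $x$ at $\delta$. Then $\PP=\bigcup_{k<\omega}\PP_k$, where
$V'$ reaches $x$ at $\delta$ whenever $(x,V)$ and $(x',V')$ are in the same
$\PP_k$.
\end{lemma}
\begin{proof}
For $p=(x,V)\in\PP$, choose $z_p\in V\cap E\cap[x]_\delta$ and a continuous
affine $f_p$ with $f_p(z_p)>0$ and $\{f_p\ge0\}\subseteq V$. Let
$H_p=\{z\res\delta:f_p(z)\ge0\}$, and write $p\lhd q$ iff
$z_p\res\delta\notin H_q$. The pairs $(z_p\res\delta,H_p)$ lie in a separable
metric space, using the Hausdorff metric in the second coordinate, and
there $\lhd$ is open and irreflexive.

If $p\lhd q$ fails, then $f_q$ is non-negative somewhere on the face
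$[z_p]_\delta$, and hence at an extreme point of it. So, by OCA, the lemma
holds unless there is an uncountable $Y\subseteq\PP$ such that $p\lhd q$ or
$q\lhd p$ for all distinct $p,q\in Y$. Assume that there is such a $Y$. Note
that the $z_p\res\delta$, for $p\in Y$, are distinct.

On the ordered pairs of distinct elements of $Y$, define an open graph by
joining $(p,p^*)$ and $(q,q^*)$ whenever $p\lhd q$ and $q^*\lhd p^*$. This
graph is not countably chromatic. Indeed, given a countable coloring, choose
for each $p$ some $p^1\lhd p^2$ such that $(p,p^1)$ and $(p,p^2)$ have the
same color, and choose basic open $O^1\ni p^1$ and $O^2\ni p^2$ with
$O^1\times O^2\subseteq\mathord\lhd$. There are $p\lhd q$ yielding the same
color and the same $O^1,O^2$. Then $(p,p^2)$ is joined to $(q,q^1)$.

By OCA, there is a complete subgraph
$\{(p_\alpha,p^*_\alpha):\alpha<\omega_1\}$. For $\beta\ne\alpha$, we have
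$p_\beta\lhd p_\alpha$ or $p^*_\beta\lhd p^*_\alpha$, so that
\[
(z_{p_\beta},z_{p^*_\beta})\notin
\{f_{p_\alpha}>0\}\times\{f_{p^*_\alpha}>0\}\ .
\]
This contradicts Lemma \ref{lemma-joint}, applied with $\alpha=\delta_M$ for
a model $M$ containing $\delta$ and
$\AAA=\{(\beta,z_{p_\beta},z_{p^*_\beta}):\beta<\omega_1\}$.
\end{proof}

\section{Split Fibers}
\label{sec-split}

We shall prove:

\begin{proposition}
\label{prop-split}
There is a $\rho<\omega_1$ such that for each $\delta\in C\setminus\rho$,
there are a continuous affine $f$ and an uncountable $R\subseteq E$
satisfying: the $x\res\rho$, for $x\in R$, are distinct; $f>3$ on $R$; and
$\{f<0\}$ reaches every point of $R$ at $\delta$.
\end{proposition}

The obstacle is that the non-trivial fibers might form an Aronszajn tree, as
in the compacta of Hart and Kunen \cite{HK}. We remove it by forcing with
models as side conditions, a method due to Todor\v cevi\'c (see \cite{Tod2}).
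Since we need the method twice, we state it as a lemma.

\begin{lemma}
\label{lemma-side}
Let $\SSS$ be a set of pairs $(s,d)$, where $s\subseteq\omega_1$ and
$d\subseteq C$ are finite. Fix $a\in H(\theta)$, and assume:
\begin{itemize}
\item[a.] For each $\delta\in C$, there is a $\beta\ge\delta$ with
$(\{\beta\},\{\delta\})\in\SSS$.
\item[b.] If $(s,d)\in\SSS$ and $s\subseteq\delta\in C$, then
$(s,d\cup\{\delta\})\in\SSS$.
\item[c.] If $M$ is a model, $a,\AAA\in M$, $(s,d)\in\AAA\subseteq\SSS$, and
$\delta_M\in d$, then $(s\cup s',d\cup d')\in\SSS$ for some
$(s',d')\in\AAA\cap M$.
\end{itemize}
Then there is an uncountable $S\subseteq\omega_1$, each finite subset of
which is contained in $s$ for some $(s,d)\in\SSS$.
\end{lemma}
\begin{proof}
Let $\QQQ$ consist of all $(s,\NN)$ such that $\NN$ is a finite $\in$--chain
of models containing $a$ and $(s,\{\delta_N:N\in\NN\})\in\SSS$. Order $\QQQ$
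by reverse inclusion in both coordinates. Let $M^*$ be a countable elementary
submodel of a larger $H(\lambda)$ containing all these objects, and let
$M=M^*\cap H(\theta)$. By (b), $M$ can be added to any condition in $M^*$.

We show that every $(s,\NN)$ with $M\in\NN$ is $M^*$--generic. Fix a dense
$D\in M^*$; we may assume that $(s,\NN)\in D$. Let $\AAA\in M$ be the set of
all $(s',\{\delta_N:N\in\NN'\})$ such that $(s',\NN')\in D$ and
$\NN\cap M\subseteq\NN'$. Apply (c), and choose a corresponding $(s',\NN')$
in $M^*$. Then $\NN'\subseteq M$, so $(s\cup s',\NN\cup\NN')$ is a condition.

Thus $\QQQ$ is proper. By (a), there is an $M^*$--generic condition
$(\{\beta\},\{M\})$ with $\beta\ge\delta_M$, and it forces the union of the
first coordinates of the generic filter to be unbounded in $\omega_1$. Apply
PFA below this condition.
\end{proof}

When verifying (c), we write $\delta=\delta_M$ and $t=s\setminus\delta$. A
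\emph{copy} is a triple $(s',d',\delta')$ such that $(s',d')\in\AAA$,
$\delta'\in d'$, $|s'|=|s|$, $s'\cap\delta'=s\cap\delta$, and
$d'\cap\delta'=d\cap\delta$. Then $\beta\mapsto\beta'$ denotes the increasing
bijection from $s$ onto $s'$. We may impose on the copies finitely many
requirements, with parameters in $M$, which are true of $(s,d,\delta)$. The
copies satisfying them form a set in $M$ containing $(s,d,\delta)$. So, Lemma
\ref{lemma-joint} applies to tuples of points associated with these copies,
with $\delta,\delta'$ in the roles of $\gamma,\gamma'$. By elementarity, the
resulting tuple comes from a copy in $M$.

\begin{lemma}
\label{lemma-tree}
Let $I\subseteq\omega_1$ be uncountable. For $\gamma\in I$, let $V_\gamma$ be
an open neighborhood of $x_\gamma\in E$, where $|[x_\gamma]_\gamma|>1$.
Assume that $\{x_\gamma\res\xi:\gamma\in I\}$ is countable for each
$\xi<\omega_1$. Then there is an uncountable $S\subseteq I$ such that
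$[x_\beta]_\beta\subseteq V_\gamma$ or $[x_\gamma]_\gamma\subseteq V_\beta$
for all distinct $\beta,\gamma\in S$.
\end{lemma}
\begin{proof}
Call $\beta,\gamma$ \emph{settled at} $\xi$ iff
$[x_\beta]_\xi\subseteq V_\gamma$ or $[x_\gamma]_\xi\subseteq V_\beta$. Put
$(s,d)$ in $\SSS$ iff $s\subseteq I$ and:
\begin{itemize}
\item[1.] Distinct $\beta,\gamma\in s$ are settled at $\min(\beta,\gamma)$.
\item[2.] For each $\xi\in d$, there are $w^\xi_\beta\in E\cap[x_\beta]_\xi$,
for $\beta\in s\setminus\xi$, depending only on $x_\beta\res\xi$, such that
for all $\beta,\gamma\in s\setminus\xi$, either $w^\xi_\beta\in V_\gamma$ or
$[x_\gamma]_\xi\subseteq V_\beta$.
\end{itemize}
We apply Lemma \ref{lemma-side}, with $a$ coding the $x_\gamma$ and
$V_\gamma$. (a) and (b) are clear, so we verify (c).

For $\xi\in d\cap\delta$, each $x_\beta\res\xi$ is in $M$, and
$E\cap[x_\beta]_\xi$ is separable, so we may take the $w^\xi_\beta$ in $M$.
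We require of a copy:
\begin{itemize}
\item For $\xi\in d\cap\delta$ and $\beta,\gamma\in s\setminus\xi$:
$x_{\beta'}\res\xi=x_\beta\res\xi$, and $w^\xi_\beta\in V_{\gamma'}$ whenever
$w^\xi_\beta\in V_\gamma$.
\item For each instance of $[x_\gamma]_\xi\subseteq V_\beta$ in (2) with
$\xi\le\delta$, having fixed a $\xi$--box $B$ with
$x_\gamma\in B\subseteq V_\beta$: $B$ is a $\delta'$--box and
$x_{\gamma'}\in B\subseteq V_{\beta'}$.
\item For $\beta,\gamma\in t$: if $x_\beta\res\delta=x_\gamma\res\delta$, then
$x_{\beta'}\res\delta'=x_{\gamma'}\res\delta'$; otherwise, $\delta'$ exceeds
the first coordinate at which $x_\beta,x_\gamma$ differ.
\end{itemize}
For $\beta\in t$, choose an open neighborhood $W_\beta$ of $w^\delta_\beta$,
depending only on $x_\beta\res\delta$, which is contained in each $V_\gamma$
($\gamma\in t$) containing $w^\delta_\beta$. Deleting finitely many points,
we may assume that $W_\beta$ contains none of the $[x_\gamma]_\delta$, for
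$\gamma\in t$. Apply Lemma \ref{lemma-joint} to one $x_\beta$ from each
$\delta$--fiber. We obtain a copy in $M$ with
$[x_{\beta'}]_{\delta'}\subseteq W_\beta$ for all $\beta\in t$. By (2) at
$\delta$, for all $\beta,\gamma\in t$, the ordinals $\beta',\gamma$ are
settled at $\delta'$. Also, $x_{\beta'}\res\delta'\ne x_\gamma\res\delta'$.
In particular, (1) holds for $s\cup s'$.

We check (2) for $\xi\in d\cup d'$. If $\xi\ge\delta$, nothing has changed.
If $\xi<\delta'$, use $w^\xi_\beta$ for both $\beta$ and $\beta'$, and apply
the first two requirements. If $\delta'\le\xi<\delta$, use the witnesses of
the copy on $s'\setminus\xi$, and use the $w^\delta_\beta$ on $t$. Pairs from
$t$ are handled by the last two requirements. The mixed pairs are settled at
$\xi$, so they satisfy (2) in both orders.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-split}]
First, for each $\gamma\in C$, there is an $x_\gamma\in E$ with
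$|[x_\gamma]_\gamma|>1$. Indeed, since $K$ is not metrizable, some coordinate
is non-constant on some $\gamma$--fiber. Let $o(x)$ be the oscillation of
this coordinate on $[x]_\gamma$. Then $o$ is upper semicontinuous, and
$o(\frac12(a+b))=\frac12(o(a)+o(b))$ by Lemma \ref{lemma-sat}(2). So the set
where $o$ is largest is a closed face, and it meets $E$.

By first countability, $Z=\{x_\gamma:\gamma\in C\}$ is uncountable. Suppose
that $\{x\res\xi:x\in Z\}$ is countable for all $\xi$. Then for each
$\gamma$, some $\gamma$--fiber $F_\gamma$ contains three points of $Z$; give
them disjoint neighborhoods $V^0_\gamma,V^1_\gamma,V^2_\gamma$. Applying Lemma
\ref{lemma-tree} three times, we get $\beta\ne\gamma$ such that for each
$j<3$, either $F_\beta\subseteq V^j_\gamma$ or $F_\gamma\subseteq V^j_\beta$.
This is impossible. So, fix $\rho$ and an uncountable $I\subseteq C$ such
that the $x_\gamma\res\rho$, for $\gamma\in I$, are distinct.

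For $\gamma\in I$, choose a continuous affine $f_\gamma$ such that
$\{f_\gamma<0\}$ and $\{f_\gamma>3\}$ both reach $x_\gamma$ at $\gamma$.
Given $\delta\in C\setminus\rho$, Lemma \ref{lemma-link} yields an
uncountable $J\subseteq I\setminus\delta$ such that $\{f_\beta<0\}$ and
$\{f_\beta>3\}$ both reach $x_\gamma$ at $\delta$ for all $\beta,\gamma\in J$.
Let $f=f_\beta$ for some $\beta\in J$, and let $R$ contain one point of
$E\cap[x_\gamma]_\delta\cap\{f>3\}$ for each $\gamma\in J$.
\end{proof}

\section{Metrization}
\label{sec-metr}

Fix $\rho$ as in Proposition \ref{prop-split}. The obvious poset for adding
an uncountable discrete subset of $K$ cannot be ccc. We record what an
antichain gives us.

\begin{lemma}
\label{lemma-anti}
There are $n\ge1$, continuous functions $g_\alpha$, and uncountable sets
$R^i_\alpha\subseteq E$, for $\alpha<\omega_1$ and $i<n$, such that, setting
$U_\alpha=\{g_\alpha<2\}$:
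\begin{itemize}
\item[1.] The $x\res\rho$, for $x\in R^i_\alpha$, are distinct, and every
$\alpha$--box which meets $R^i_\alpha$ meets it in an uncountable set.
\item[2.] For $x\in R^i_\alpha$: $g_\alpha(x)>3$, and $U_\alpha$ reaches $x$
at $\alpha$.
\item[3.] Write $\alpha\to\beta$ iff for each $i<n$, there is an
$x\in R^i_\beta$ with $[x]_\beta\subseteq U_\alpha$. Then no distinct
$\alpha,\beta$ satisfy both $\alpha\to\beta$ and $\beta\to\alpha$.
\end{itemize}
\end{lemma}
\begin{proof}
For $\gamma\in C\setminus\rho$, get $f_\gamma,R_\gamma$ from Proposition
\ref{prop-split}. Deleting countably many points, assume that every
$\gamma$--box which meets $R_\gamma$ meets it in an uncountable set. Let
$\PPP$ consist of the finite $s\subseteq C\setminus\rho$ such that for each
$\gamma\in s$, there is a $\gamma$--box $B(s,\gamma)$ which meets $R_\gamma$
and on which $f_\beta<2$ for all $\beta\in s\setminus\{\gamma\}$. Order
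$\PPP$ by reverse inclusion. It contains all singletons and is closed under
subsets.

Suppose that $\PPP$ is ccc. Then there is an uncountable $S$ with all its
finite subsets in $\PPP$. By compactness, for each $\gamma\in S$ there is a
$z_\gamma\in\overline{R_\gamma}$ with $f_\beta(z_\gamma)\le2$ for all
$\beta\in S\setminus\{\gamma\}$. Since $f_\gamma(z_\gamma)\ge3$, the
$z_\gamma$ form an uncountable discrete set, contradicting HL.

So, let $\{s_\alpha:\alpha<\omega_1\}$ be an antichain. We may assume that it
is a $\Delta$--system with root $r$, that $B(s_\alpha,\gamma)$ is independent
of $\alpha$ for $\gamma\in r$, and that
$s_\alpha\setminus r=\{\gamma(\alpha,i):i<n\}$, with each
$\gamma(\alpha,i)\ge\alpha$. Let
\[
g_\alpha=\max_{i<n}f_{\gamma(\alpha,i)}\ ,\qquad
R^i_\alpha=R_{\gamma(\alpha,i)}\cap B(s_\alpha,\gamma(\alpha,i))\ .
\]
Then (1) is clear. For (2), let $\gamma=\gamma(\alpha,i)$. The fiber
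$[x]_\gamma$ contains an extreme point at which $f_\gamma<0$. This point is
in $B(s_\alpha,\gamma)$, and hence in $U_\alpha$.

For (3), suppose that $\alpha\to\beta$. Then each
$B(s_\beta,\gamma(\beta,i))$ can be shrunk to a $\gamma(\beta,i)$--box inside
$U_\alpha$ which still meets $R_{\gamma(\beta,i)}$. If also $\beta\to\alpha$,
then $s_\alpha\cup s_\beta\in\PPP$, a contradiction.
\end{proof}

Lemma \ref{lemma-joint} controls the position of the points of a copy
relative to the open sets of the original. For a discrete set, we must also
control the points of the original relative to the open sets of the copy.
Item (3) converts the first kind of control into the second. Each pair of
ordinals will need its own points for this, which is why the $R^i_\alpha$
must be large.

\begin{proof}[Proof of Theorem \ref{thm-main}]
Choose $y^i_\alpha\in R^i_\alpha$ recursively so that all the
$y^i_\alpha\res\rho$, for $\alpha<\omega_1$ and $i<n$, are distinct. Fix
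$c_\alpha<2$ such that $\{g_\alpha<c_\alpha\}$ reaches each $y^i_\alpha$ at
$\alpha$, and let $G_\alpha=\{g_\alpha>c_\alpha\}$. Then
$U_\alpha\cup G_\alpha=K$, and each $y^i_\alpha\in G_\alpha$.

Put $(s,d)$ in $\SSS$ iff:
\begin{itemize}
\item[1.] For distinct $\alpha,\beta\in s$, some $y^i_\beta$ is in
$G_\alpha$.
\item[2.] For each $\xi\in d$, every ordered pair $(\alpha,\beta)$ from
$s\setminus\xi$ satisfies one of:
\begin{itemize}
\item[$(A_\xi)$] For some $i$, $[y^i_\beta]_\xi\subseteq G_\alpha$.
\item[$(B_\xi)$] For each $i$, $U_\beta$ reaches uncountably many points of
$R^i_\alpha$ at $\xi$.
\end{itemize}
\end{itemize}
It suffices to show that Lemma \ref{lemma-side} applies, with $a$ coding
$\rho$ and the objects just chosen. For then we have an uncountable $S$
satisfying (1). Take a model $M$ containing $a$ and $S$, and fix
$\alpha\in S\setminus M$. Lemma \ref{lemma-joint} gives a $\beta\in S\cap M$
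with all the $y^i_\beta$ in $\{g_\alpha<c_\alpha\}$, contradicting (1).

Now, (b) is clear, and (a) holds because $(\beta,\beta)$ satisfies $(B_\xi)$
for $\xi\le\beta$. For (c), we require the following of a copy, for all
$\alpha,\beta\in t$ and $\xi\in d$:
\begin{itemize}
\item[(i)] Say $\xi\le\delta$ and $(\alpha,\beta)$ satisfies $(A_\xi)$. Fix
$i$ and a $\xi$--box $B$ with $y^i_\beta\in B\subseteq G_\alpha$. Require
that $B$ be a $\delta'$--box and that $y^i_{\beta'}\in B\subseteq G_{\alpha'}$.
\item[(ii)] Say $\xi<\delta$ and $(\alpha,\beta)$ satisfies $(B_\xi)$. Take a
decomposition $\langle\PP_k:k<\omega\rangle\in M$ for the level $\xi$, as in
Lemma \ref{lemma-link}. For each $i$, fix $k$ such that
$(x,U_\beta)\in\PP_k$ for uncountably many $x\in R^i_\alpha$. Require that
$(x,U_{\beta'})\in\PP_k$ for uncountably many $x\in R^i_{\alpha'}$.
\end{itemize}
For each $(\alpha,\beta)\in t\times t$ satisfying $(B_\delta)$ and each
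$i<n$, choose $x^i_{\alpha\beta}\in R^i_\alpha$ which $U_\beta$ reaches at
$\delta$. There are uncountably many choices each time, so we can arrange
that these points, together with the $y^i_\beta$ for $\beta\in t$, have
distinct restrictions to $\rho$, and hence to $\delta$.

Apply Lemma \ref{lemma-joint} to all these points. The tuples associated with
a copy consist of the $y^i_{\beta'}$, together with an arbitrary point of
$R^i_{\alpha'}$ in place of each $x^i_{\alpha\beta}$. The open set for
$x^i_{\alpha\beta}$ is $U_\beta$. The open set for $y^i_\beta$ is the
intersection of those $G_\alpha$, for $\alpha\in t$, which contain it. We
obtain a copy in $M$ such that for all $\alpha,\beta\in t$:
\begin{itemize}
\item[(iii)] $[y^i_{\beta'}]_{\delta'}\subseteq G_\alpha$ for some $i$.
\item[(iv)] If $(\alpha,\beta)$ satisfies $(B_\delta)$, then for each $i$,
some $\delta'$--box inside $U_\beta$ meets $R^i_{\alpha'}$.
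\end{itemize}

We check (1) for $s\cup s'$. Fix $\alpha,\beta\in t$. By (iii), some
$y^i_{\beta'}$ is in $G_\alpha$, so we need only show that some $y^i_\beta$
is in $G_{\alpha'}$. If $(\alpha,\beta)$ satisfies $(A_\delta)$, this follows
from (i). If not, then $\beta\to\alpha'$ by (iv), so $\alpha'\to\beta$ fails.
Hence $[y^i_\beta]_\beta\not\subseteq U_{\alpha'}$ for some $i$. But
$U_{\alpha'}\in M$ is a union of $\delta$--fibers and $\beta\ge\delta$. So
$y^i_\beta\notin U_{\alpha'}$, and thus $y^i_\beta\in G_{\alpha'}$.

We check (2) for $\xi\in d\cup d'$. If $\xi\ge\delta$, nothing has changed.

Case I. $\xi<\delta'$: The new pairs are $(\alpha,\beta')$ and
$(\alpha',\beta)$, for $\alpha,\beta\in t$. If $(\alpha,\beta)$ satisfies
$(A_\xi)$, then so do both new pairs, by (i). If it satisfies $(B_\xi)$, then
so do both new pairs, by (ii) and Lemma \ref{lemma-link}.

Case II. $\delta'\le\xi<\delta$: Pairs from $s'$ are covered by
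$(s',d')\in\SSS$. Fix $\alpha,\beta\in t$. The pair $(\alpha,\beta')$
satisfies $(A_\xi)$ by (iii). If $(\alpha,\beta)$ satisfies $(A_\delta)$,
then $(\alpha,\beta)$ and $(\alpha',\beta)$ both satisfy $(A_\xi)$ by (i).
Otherwise, $(\alpha,\beta)$ satisfies $(B_\delta)$, and hence $(B_\xi)$. In
that case, by (iv) and Lemma \ref{lemma-anti}(1), $U_\beta$ contains
uncountably many points of each $R^i_{\alpha'}$. These points are extreme, so
$(\alpha',\beta)$ satisfies $(B_\xi)$ as well.
\end{proof}

\section{An Example under CH}
\label{sec-ch}

Some axiom is needed in Theorem \ref{thm-main}, by \cite{LT}. For
completeness, we give a direct example. It is a convex version of the
Filippov spaces studied in \cite{Kun2}.

\begin{example}
$\mathrm{CH}$ implies that there is a non-metrizable HL simplex.
\end{example}
\begin{proof}
Choose $S\subseteq[0,1]$ of size $\aleph_1$ such that every uncountable
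family of pairwise disjoint $n$--tuples of distinct points of $S$ is somewhere
dense in $[0,1]^n$. Under CH, it suffices to take successive Cohen reals over
a chain of countable models covering the reals. Let
$g_s(x)=\sin(1/(x-s))$, with $g_s(s)=0$. Let $L$ be the set of all $(\mu,u)$,
where $\mu$ is a probability measure on $[0,1]$ and $u\in[-1,1]^S$, such that
\[
\Big|u_s-\int g_s\,d\mu\Big|\le\mu\{s\}\qquad(s\in S)\ .
\]
$L$ is convex, and it is compact because $g_s+\chi_{\{s\}}$ and
$g_s-\chi_{\{s\}}$ are upper and lower semicontinuous, respectively. A point
of $L$ amounts to a measure together with a division of each of its atoms in
$S$ into two non-negative masses. So the cone over $L$ is a lattice, and $L$
is a simplex. $L$ is not metrizable, since only the coordinate $u_s$
separates the points lying over the point mass at $s$.

Suppose that each $(\mu_\alpha,u^\alpha)$, for $\alpha<\omega_1$, has a
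neighborhood containing no later point. We may assume that the neighborhood
restricts $\mu$ to a fixed open set, and restricts $u_s$ to within a fixed
$\varepsilon$ of $u^\alpha_s$ for $s$ in a finite set $F_\alpha$. We may also
assume that the $F_\alpha$ form a $\Delta$--system, that the $u^\alpha$ differ
by less than $\varepsilon$ on its root, and that the other points of
$F_\alpha$ are $s^\alpha_i$, for $i<n$.

Let $\eta=\varepsilon/20$. Thinning out again, fix open intervals
$I_i\ni s^\alpha_i$, continuous functions $\psi_i$, and numbers $m_i,a_i$
such that for all $\alpha$: $\mu_\alpha(I_i\setminus\{s^\alpha_i\})<\eta$,
$|g_{s^\alpha_i}-\psi_i|<\eta$ off $I_i$,
$|\mu_\alpha\{s^\alpha_i\}-m_i|<\eta$, and
$|\int_{[0,1]\setminus I_i}\psi_i\,d\mu_\alpha-a_i|<\eta$. For
$s=s^\alpha_i$, it follows that $u^\alpha_s$ is within $5\eta$ of
$a_i+m_i[-1,1]$, while $u^\beta_s$ is within $5\eta$ of
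$a_i+m_ig_s(s^\beta_i)$ when $\beta\ne\alpha$. By the choice of $S$, there is
an $\alpha$ such that the later tuples $\vec s\,^\beta$ are dense near
$\vec s\,^\alpha$. Then for some $\beta>\alpha$, $(\mu_\beta,u^\beta)$ is in
the neighborhood of $(\mu_\alpha,u^\alpha)$, a contradiction.
\end{proof}

\section{Finite Powers}
\label{sec-pow}

We now prove Theorem \ref{thm-zfc}, working in ZFC. We color pairs of nodes
of an Aronszajn tree by points of the unit circle $\TTT$, so that reversing a
pair nearly reverses the sign of its color. This gives the weak separation.
The small errors in this rule can be made to accumulate, and this gives HS
and HL. The use of oscillations, and of instructions attached to stationary
sets of levels, comes from Todor\v cevi\'c \cite{Tod1} and Moore \cite{Moo}.

\begin{lemma}
\label{lemma-G}
There is a $1$--Lipschitz $G:\CCC\to\TTT$ with the following property. If $J$
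is finite, $\lambda|J|\ge720$, $A\in\CCC$, and $\zeta,\omega_j\in\TTT$ for
$j\in J$, then there are signs $\sigma_j=\pm1$ with
$|G(A+\lambda\sum_j\sigma_j\omega_j)-\zeta|\le2\lambda$.
\end{lemma}
\begin{proof}
Let $d(a)$ be the distance from $a$ to the even integers, and let
$g(a+ib)=2d(a)+d(b)$. On any segment of length $18$, $g$ varies by at least
$1/2$. This is clear if $a$ varies by at least $2$. If not, there is a
subsegment on which $b$ varies by $2$ and $a$ by at most $1/4$. So,
$G(z)=\exp(4\pi i\,g(z/40))$ is $1$--Lipschitz and maps every segment of
length $720$ onto $\TTT$.

The points $A+\lambda\sum_js_j\omega_j$, for $s\in[-1,1]^J$, form a convex
set whose width or height is at least $\lambda|J|$. So $G$ maps one of them
to $\zeta$. An extreme point of the set of $s$ representing it has at most
two coordinates different from $\pm1$. Round these to the nearest sign.
\end{proof}

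If $t$ is a 1-1 sequence of natural numbers, of any ordinal length, let
$t\tp n$, its $n$--\emph{type}, be the finite sequence obtained by deleting
the entries $\ge n$. An \emph{address} is a pair $(n,\tau)$, where $n\ge1$ and
$\tau$ is a 1-1 sequence from $n$. Fix a list $\langle\mu_k:k<\omega\rangle$
in which each address occurs infinitely often, with $\mu_k=(n_k,\tau_k)$ and
$n_k\le k+1$. Fix a map $h$ from $\omega_1$ to the addresses which takes each
value on a stationary set.

Let $T$ be a tree of 1-1 sequences $t:\alpha+1\to\omega$, for
$\alpha<\omega_1$, with non-empty countable levels, closed under initial
segments of successor length, such that $\mu_{t(\xi)}=h(\xi)$ always. To get
$T$, start with the usual Aronszajn tree of 1-1 sequences $e$, and replace
$e(\xi)$ by the $e(\xi)^{\rm th}$ number $k$ with $\mu_k=h(\xi)$.

We call $\alpha$ the \emph{height} of $t$, and let $\ell(t)=t(\alpha)$. For
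$k\in\ran(t)$, $t[k]$ is the initial segment of $t$ ending in $k$. A number
$k$ is \emph{common} to $t,u$ iff $t[k]=u[k]$. The address $(n,\tau)$
\emph{names} $t$ iff $\ell(t)<n$ and $t\tp n=\tau$. The \emph{weight}
$w(k,t)$ is $1/n_k$ if $\mu_k$ names $t$, and $0$ otherwise. Let
$\eta_k=2^{-k-1}$.

For $t\ne u$, let $\Delta(t,u)$ be the largest $n$ with $t\tp n=u\tp n$. Let
$\sg(t,u)$ be $1$ or $-1$ according to whether $t\tp{n+1}$ precedes or follows
$u\tp{n+1}$ in some fixed total order of the finite sequences.

\begin{definition}
For $y\in\TTT^\omega$ and $t,u\in T$ with $\ell(t)=\ell(u)=k$, define
$c_y(t,u)\in\TTT$ by recursion. Let $c_y(t,t)=y(k)$. If $t\ne u$, list the
entries of $t\tp{\Delta(t,u)}$ other than $k$, in order, as $k_0,\dots,k_p$,
let $a_j=c_y(t[k_j],u[k_j])$, and let
\[
c_y(t,u)=\sg(t,u)\cdot
G\Big(\frac{\eta_k}8\sum_{j=1}^pw(k_j,t)\,a_j\,\overline{a_{j-1}}\Big)\ .
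\]
We write $c$ for $c_y$ when $y$ is constantly $1$.
\end{definition}

An empty sum is $0$. Note that $w(k_j,t)=w(k_j,u)$, that the common $k_j$ form
an initial part of the list, and that $c_y(t,u)$ depends only on the values
of $y$ at numbers common to $t,u$.

\begin{lemma}
\label{lemma-c}
Assume that $t\ne u$ and $\ell(t)=\ell(u)=k$. Then:
\begin{itemize}
\item[1.] $c_{-y}(t,u)=-c_y(u,t)$.
\item[2.] $|c_y(t,u)+c_y(u,t)|\le\eta_k/2$.
\item[3.] $|c_y(t,u)-c_z(t,u)|\le(\eta_k/2)\|y-z\|_1$.
\item[4.] For all large enough $N$: Suppose that $t^*,u^*$ end in $k$ and have
the $N$--types of $t,u$, respectively, and that $y(j)=c(t^*[j],u^*[j])$ for
all $j<N$ common to $t,u$. Then $c(t^*,u^*)=c_y(t,u)$.
\end{itemize}
\end{lemma}
\begin{proof}
All four are proved by induction. For (1), every $a_j$ changes sign, so the
sum is unchanged. For (2) and (3), note that if $b_j\in\TTT$ and $e_j=\pm1$,
then replacing the $a_j$ by the $b_j$ changes the sum by at most
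\[
2\textstyle\sum_j|a_j-e_jb_j|+2\,|\{j:e_j\ne e_{j-1}\}|\ .
\]
For (2), take $e_j=1$ iff $k_j$ is common, obtaining the bound $3$. For (3),
take all $e_j=1$, obtaining the bound $3\|y-z\|_1$. For (4), take
$N>\Delta(t,u)$, large enough for each pair $(t[k_j],u[k_j])$ with $k_j$ not
common. Then $(t^*,u^*)$ has the same sign, list, weights, and $a_j$ as
$(t,u)$.
\end{proof}

We shall prove:

\begin{proposition}
\label{prop-color}
Let $t^\alpha_i$, for $\alpha<\omega_1$ and $i<m$, be distinct nodes of $T$,
with $\ell(t^\alpha_i)$ independent of $\alpha$. Fix $\varepsilon>0$. Then
there are $\alpha<\beta$ with $|c(t^\alpha_i,t^\beta_i)-1|<\varepsilon$ for
all $i$, and there are also such $\alpha>\beta$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm-zfc}]
For $t,x\in T$, let $\varphi_t(x)=c(t,x[\ell(t)])$ if $\ell(t)\in\ran(x)$, and
let $\varphi_t(x)=1$ otherwise. Give $T$ the weak topology generated by the
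$\varphi_t$ and the discrete-valued maps $x\mapsto x\tp n$. This is Tychonov.
Let $U(x,N)$ be the set of all $x'$ with the $N$--type of $x$ such that
$|c(x[j],x'[j])-1|<1/N$ for all $j\in\ran(x)\cap N$. These open sets form a
local base at $x$. Indeed, if $k=\ell(t)\in\ran(x)$ and $t\ne x[k]$, then
Lemma \ref{lemma-c}(4)(3), with $t^*=t$ and $u^*=x'[k]$, shows that
$\varphi_t$ is nearly constant on $U(x,N)$ for large $N$. The other cases are
immediate.

Let $X$ be an uncountable set of nodes with the same last entry. By Lemma
\ref{lemma-c}(2), the sets $\{|\varphi_t-1|<1/2\}$ show that $X$ is weakly
separated.

If $X^n$ is not HS or not HL, then it contains a sequence
$\langle\vec x\,^\alpha:\alpha<\omega_1\rangle$ which is left or right
separated by neighborhoods $\prod_lU(x^\alpha_l,N)$. We may assume that $N$
and the $N$--types are fixed, and that the tuples of nodes $x^\alpha_l[j]$,
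for $l<n$ and $j\in\ran(x^\alpha_l)\cap N$, form a $\Delta$--system with a
fixed pattern of equalities. Since $c(t,t)=1$, we get a contradiction by
applying Proposition \ref{prop-color} to the nodes outside the root.
\end{proof}

For the next two lemmas, fix countable elementary submodels
$M_1\subseteq\dots\subseteq M_L$ of $H(\omega_2)$ containing $T$, with
$\delta_j=M_j\cap\omega_1$ strictly increasing. A node is in $M_j$ iff its
height is below $\delta_j$. The entry $t(\xi)$ is in \emph{block} $j$ of $t$
iff exactly $j$ of $\delta_1,\dots,\delta_L$ are $\le\xi$. For signs
$e=(e_0,\dots,e_L)$, $ey$ results from multiplying $y(k)$ by $e_j$ for each
$k$ in block $j$ of the node under discussion.

\begin{lemma}
\label{lemma-signs}
Suppose that $t\ne u$, $\ell(t)=\ell(u)$,
$t\res(\delta_L+1)=u\res(\delta_L+1)$, and all $t(\delta_j)<\Delta(t,u)$. If
$e_L=1$, then $c_{ey}(t,u)$ is the value obtained from the recursion for
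$c_y(t,u)$ when all weights $w(t(\delta_j),\cdot)$ are multiplied by
$\sigma_j=e_je_{j-1}$.
\end{lemma}
\begin{proof}
Every pair of distinct nodes met in the recursion satisfies the same
hypotheses, so its list contains all the $t(\delta_j)$, and its non-common
entries are in block $L$. Two consecutive entries are thus in the same block
unless the later one is some $t(\delta_j)$, in which case they are in blocks
$j-1$ and $j$. Now use induction.
\end{proof}

\begin{lemma}
\label{lemma-cube}
Let $\BB\in M_1$ be a set of $m$--tuples of nodes, where $m\ge1$, and fix
$N<\omega$. Suppose that $\vec v\in\BB$, each $v_i$ has height at least
$\delta_L$, and no $h(\delta_j)$ names an initial segment of any $v_i$. Then
there are $y_i\in\TTT^\omega$ such that for each $e$ with $e_0=1$, there are
$\vec p,\vec q\in\BB$ satisfying:
\begin{itemize}
\item[1.] $p_i$ and $q_i$ have the $N$--type of $v_i$.
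\item[2.] For $k\in\ran(v_i)\cap N$:
$|c(p_i[k],q_i[k])-(ey_i)(k)|\le\eta_k$, and the difference is $0$ if $k$ is
in block $0$.
\item[3.] Exactly one of $\vec p,\vec q$ is in $M_1$, and it is $\vec q$ iff
$e_1=1$.
\end{itemize}
\end{lemma}
\begin{proof}
Induct on $L$. Increasing $N$, assume that all $v_i(\delta_j)<N$. By
elementarity, there is a $\vec v\,'\in\BB\cap M_L$ with the $N$--types of
$\vec v$ such that the entries $k<N$ of $v_i$ in blocks below $L$ are common
to $v_i,v'_i$. Those in block $L$ are not common.

If $L=1$, let $y_i(k)=c(v_i[k],v'_i[k])$, let $(\vec p,\vec q)$ be
$(\vec v,\vec v\,')$ or $(\vec v\,',\vec v)$, and use Lemma \ref{lemma-c}(2).

Now let $L>1$. Choose $N'\ge N$ large enough in Lemma \ref{lemma-c}(4) for the
pairs $(v_i[k],v'_i[k])$, with $k<N$ in block $L$, and for their reverses. Let
$r_i$ be the longest $v_i[k]$ with $k<N'$ common to $v_i,v'_i$; its height is
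in $[\delta_{L-1},\delta_L)$. Let $\BB'\in M_1$ be the set of tuples which can
be extended, coordinatewise, both to a member of $\BB$ with the $N'$--types of
$\vec v$ and to one with the $N'$--types of $\vec v\,'$. Apply the inductive
hypothesis to $\BB',\vec r,N'$, obtaining $y'_i$. For $k<N$ in block $L$ of
$v_i$, let $y_i(k)=c_{y'_i}(v_i[k],v'_i[k])$; elsewhere, let $y_i=y'_i$.

Given $e$, let $e'=(e_0,\dots,e_{L-1})$, and get $\vec p\,',\vec q\,'\in\BB'$
for $e'$. Extend these to $\vec p,\vec q\in\BB$ having the $N'$--types of
$\vec v,\vec v\,'$ if $e_L=1$, and of $\vec v\,',\vec v$ if $e_L=-1$. The one
which is in $M_1$ is extended inside $M_1$. Then (1) and (3) hold, as does (2)
for blocks below $L$.

Fix $k<N$ in block $L$, and let $(s,s')=(v_i[k],v'_i[k])$. By Lemma
\ref{lemma-c}(4)(3) and $\sum_j\eta_j=1$, the value $c(p_i[k],q_i[k])$ is
within $\eta_k/2$ of $c_{e'y'_i}(s,s')$ if $e_L=1$, and of $c_{e'y'_i}(s',s)$
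if $e_L=-1$. Apply Lemma \ref{lemma-signs}, for $L-1$, to the signs
$e_{L-1}e'$. The weights mentioned there are $0$, so we may replace $e'y'_i$
by $e_{L-1}y'_i$. By Lemma \ref{lemma-c}(1)(2), the resulting value is within
$\eta_k/2$ of $e_Ly_i(k)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-color}]
Assume that $m\ge1$. Fix a continuous chain of countable elementary submodels
of $H(\omega_2)$ containing $T$ and the $t^\alpha_i$ sequence, and let $D$ be
the club of their intersections with $\omega_1$. Fix $\delta^*\in D$ which is
a limit of $D\cap h^{-1}\{\mu\}$ for every address $\mu$. Let
$t_i=t^{\delta^*}_i$. Each $t_i$ has height at least $\delta^*$. Order the
indices so that $t_{i'}\subseteq t_i$ implies $i'\le i$.

Choose $n$ so large that $2^{-n}+1/n<\varepsilon$, and so that each
$(n,t_i\tp n)$ names $t_i$ but no other initial segment of any $t_{i'}$. Let
$\lambda_i=\eta_{\ell(t_i)}/(8n)$. Choose $\delta_1<\dots<\delta_L<\delta^*$
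in $D$ such that:
\begin{itemize}
\item $t_i(\xi)\ge n$ for all $i$ and all $\xi\in[\delta_1,\delta^*)$.
\item $h(\delta_1)=h(\delta_2)=(1,\emptyset)$, an address which names no node.
\item $\{3,\dots,L\}$ is partitioned into sets $J_i$ with
$\lambda_i|J_i|\ge720$, and $h(\delta_j)=(n,t_i\tp n)$ for $j\in J_i$.
\end{itemize}
By elementarity, there is a tuple $\vec u$ in our sequence, with index below
$\delta^*$, such that each $(t_i,u_i)$ satisfies the hypotheses of Lemma
\ref{lemma-signs}. Choose $N$ above the $\Delta(t_i,u_i)$, and large enough
in Lemma \ref{lemma-c}(4) for these pairs. Let $v_i$ be the longest $t_i[k]$
with $k<N$ common to $t_i,u_i$. Its height is in $[\delta_L,\delta^*)$, so no
$h(\delta_j)$ names an initial segment of it. Let $\BB$ be the set of tuples
which can be extended both to some $\vec t\,^\alpha$ with the $N$--types of
$\vec t$ and to some $\vec t\,^\beta$ with the $N$--types of $\vec u$.

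Lemma \ref{lemma-cube} gives $y_i$, and tuples $\vec p,\vec q$ for each $e$
with $e_0=1$. Extend these to such $\vec t\,^\alpha,\vec t\,^\beta$, keeping
one of them in $M_1$. Then $\beta<\alpha$ if $e_1=1$, and $\alpha<\beta$ if
$e_1=-1$. The entries of $v_i$ outside block $0$ are at least $n$, so Lemma
\ref{lemma-c}(4)(3) yields
\[
|c(t^\alpha_i,t^\beta_i)-c_{ey_i}(t_i,u_i)|\le
\textstyle\sum_{k\ge n}\eta_k=2^{-n}\ .
\]
It remains to choose $e$. Let $e_L=1$, and apply Lemma \ref{lemma-signs}. For
$j\in J_i$, the sign $\sigma_j$ enters the recursions only at the node $t_i$,
while $\sigma_1$ and $\sigma_2$ do not enter at all. Thus
\[
c_{ey_i}(t_i,u_i)=\sg(t_i,u_i)\cdot
G\Big(A_i+\lambda_i\sum_{j\in J_i}\sigma_j\omega_j\Big)\ ,
\]
where $A_i\in\CCC$ and the $\omega_j\in\TTT$ depend only on the signs indexed
by $\bigcup_{i'<i}J_{i'}$. Using Lemma \ref{lemma-G}, choose the signs on
$J_0,J_1,\dots$ in turn so that each of these values is within
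$2\lambda_i<1/n$ of $1$. Finally, choose $\sigma_2$ to give
$e_1=\sigma_2\cdots\sigma_L$ whichever value is desired.
\end{proof}

\end{document}
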